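\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newcommand{\h}{\mathcal{H}}
\newcommand{\ka}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\n}{\mathcal{N}}
\DeclareMathOperator{\cov}{cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Operators with two-isometric liftings]{A short proof of the Badea--Suciu theorem on two-isometric liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Badea and Suciu characterized the Hilbert space operators that lift to $2$-isometries in terms of analytic liftings, Brownian unitary dilations, a von Neumann inequality and backward shifts. We give a short proof of their theorem, including its assertions on minimality and covariance. An explicit intertwining operator replaces the Agler--Stankus extension theorem and the Wold-type decomposition. The functional model is derived from a hyponormality argument and an identity for Taylor partial sums. Apart from elementary Hilbert space theory, the only result quoted is Arveson's dilation theorem, which serves for one implication.
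\end{abstract}

\maketitle

\section{INTRODUCTION AND PRELIMINARIES}

\subsection{Overview}
An operator is a contraction exactly when it lifts to an isometry, or dilates to a unitary, or satisfies von Neumann's inequality \cite{SF}. In the theory of $2$-isometries of Agler and Stankus \cite{AS}, Brownian unitaries take the place of unitaries. The counterpart of the class of contractions is then the class $\mathscr{C}_2$ of operators that lift to $2$-isometries. Badea and Suciu gave six equivalent descriptions of this class in \cite[Theorem 2.1]{BS}, restated below as Theorem \ref{main}. Sufficient conditions for membership are found in \cite{BS,BMS}, and Suciu \cite{Su} has recently shown that $\mathscr{C}_2$ contains all power bounded operators.

The proof in \cite{BS}, the only one we know, rests on the structure theory of $2$-isometries. A lifting is extended to a Brownian unitary by \cite[Theorem 5.80]{AS}. The unitary part is split off by the Wold-type decomposition \cite[Theorem 3.6]{Sh1} and lifted separately, and the pieces are reassembled. Function spaces enter through Olofsson's operator-valued version \cite{Ol} of Richter's model \cite{R2}. That model depends on the wandering subspace theorem \cite{R1} and on polynomial approximation in Dirichlet type spaces.

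The purpose of this paper is to prove the whole theorem without assuming any of these results. Three short arguments do the work.
\begin{itemize}
\item[(a)] Formula \eqref{J} intertwines any $2$-isometry with a Brownian unitary that is analytic by inspection. No decomposition of the operator is needed.
\item[(b)] On the orthogonal complement of the subspace generated by $\n(S^*)$, the adjoint of a $2$-isometry $S$ is hyponormal, and hence contractive. This gives the wandering subspace property without the usual expansion in powers of a left inverse and without weak compactness.
\item[(c)] Formula \eqref{partial} writes the Dirichlet integral as a series of nonnegative terms built from Taylor partial sums. The required properties of $\D(\mu)$, including the density of polynomials, all follow from it.
\end{itemize}
The remaining steps are known, and we include them. The inner product computation \eqref{gramS} comes from \cite{R2,Ol}, and the Cauchy pairing from \cite{Sh1}. The step from the von Neumann inequality to a dilation is made as in \cite{B,BS}. Earlier ideas behind (a)--(c) are identified in Remarks \ref{re1} and \ref{re2}.

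\subsection{Basic definitions and notation}
Hilbert spaces are complex and need not be separable. We write $\B(\h)$ for the bounded operators on $\h$, $\R(\cdot)$ and $\n(\cdot)$ for range and kernel, and $P_{\h}$ for the orthogonal projection onto $\h$. An operator $S\in\B(\ka)$ is \emph{analytic} if $\bigcap_n S^n\ka=\{0\}$.

Let $T\in\B(\h)$ and $S\in\B(\ka)$, with $\h$ isometrically embedded in $\ka$. Then $S$ is a \emph{dilation} of $T$ if $T^n=P_{\h}S^n|_{\h}$ for all $n\ge0$. It is a \emph{lifting} of $T$ if $P_{\h}S=TP_{\h}$, that is, if $S^*$ extends $T^*$. A lifting is \emph{minimal} if $\ka=\bigvee_{n\ge0}S^n\h$. Liftings and extensions are dilations, and a dilation of a dilation is a dilation.

If $S$ is a dilation of $T$, we call the restriction of $S$ to $\bigvee_{n\ge 0}S^n\h$ its \emph{minimal part}. The minimal part is a minimal lifting of $T$, because
\[
P_{\h}S(S^nh)=T^{n+1}h=TP_{\h}(S^nh),\qquad h\in\h .
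\]

We shall use the following observation three times. If $X,S\in\B(\ka)$, then
\begin{equation}\label{unit}
\|XSk\|=\|Xk\|\ \ (k\in\ka)\quad\Longrightarrow\quad XS=UX
\end{equation}
for a unitary $U$ on some Hilbert space containing $\overline{\R(X)}$. Indeed, $Xk\mapsto XSk$ defines an isometry on $\overline{\R(X)}$, and every isometry has a unitary extension.

\subsection{Two-isometries}
Put $\Delta=\Delta_S=S^*S-I$. The operator $S$ is a \emph{$2$-isometry} if $S^*\Delta S=\Delta$. By induction,
\begin{equation}\label{powers}
S^{*n}S^n=I+n\Delta,\qquad n\ge0 .
\end{equation}
Hence $\Delta\ge0$, so $\|Sk\|\ge\|k\|$ and $\R(S)$ is closed. Also $\|S^n\|^2\le1+n\|\Delta\|$. The \emph{covariance} of $S$ is $\cov(S)=\|\Delta\|^{1/2}$. Restriction to an invariant subspace preserves analyticity and the $2$-isometric property, and does not increase the covariance.

A \emph{Brownian unitary} is an operator of the form
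\begin{equation}\label{brown}
\begin{pmatrix}V&\delta E\\0&U\end{pmatrix}\quad\text{on }\ka_0\oplus\ka_1,
\end{equation}
where $\delta>0$, $U$ is unitary, and $V,E$ are isometries with $\R(E)=\n(V^*)$. Here $\Delta=0\oplus\delta^2I$, so this is a $2$-isometry. Its covariance is $\delta$, unless $\ka_1=\{0\}$, in which case it is unitary.

\subsection{Organization of the paper}
Section \ref{s2} contains argument (a), and Section \ref{s3} contains (b) and (c). These two sections are independent. The characterizations of $\mathscr{C}_2$ are stated and deduced in Section \ref{s4}.

\section{ANALYTIC BROWNIAN DILATIONS}\label{s2}

For an isometry $U$ on $\F$ and $\delta>0$, define $B_{U,\delta}$ on $\ell^2_+(\F)$ by
\[
B_{U,\delta}(x_0,x_1,x_2,\dots)=(Ux_0,\delta x_0,x_1,x_2,\dots).
\]
With $\F$ embedded as the zeroth coordinate, this is a lifting of $U$. It is a $2$-isometry, of covariance $\delta$ if $\F\ne\{0\}$, since
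\begin{equation}\label{gain}
\|B_{U,\delta}x\|^2=\|x\|^2+\delta^2\|x_0\|^2 .
\end{equation}
It is analytic. Indeed, a vector $y\in\R(B_{U,\delta}^n)$ has $\|y_j\|=\delta\|y_0\|$ for $1\le j\le n$, and a square summable sequence with this property for every $n$ is zero. If $U$ is unitary, then $B_{U,\delta}$ has the form \eqref{brown}, with $\ka_1$ the zeroth coordinate and $V$ the shift on the other coordinates.

\begin{proposition}\label{dil}
Let $S\in\B(\ka)$ be a $2$-isometry and let $\delta>0$ satisfy $\delta\ge\cov(S)$. Then $B_{U_0,\delta}$ is a dilation of $S$ for some unitary $U_0$.
\end{proposition}

\begin{proof}
Let $X=\delta^{-1}\Delta^{1/2}$ and $Y=(I-X^2)^{1/2}$. For $k\in\ka$,
\begin{equation}\label{two}
\|XSk\|^2=\|Xk\|^2,\qquad \|Sk\|^2=\|k\|^2+\delta^2\|Xk\|^2 .
\end{equation}
By \eqref{unit}, $XS=UX$ for a unitary $U$ on a space $\F\supset\overline{\R(X)}$. Subtracting the first identity in \eqref{two} from the second gives
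\[
\|YSk\|^2=\|Yk\|^2+\|\delta Xk\|^2 .
\]
Thus $YSk\mapsto Yk\oplus\delta Xk$ defines an isometry on $\overline{\R(YS)}$. Extend it by zero to a contraction $y\mapsto Cy\oplus Gy$ from $\ka$ into $\ka\oplus\F$. Then $CYS=Y$, $GYS=\delta X$, and
\[
\sum_{n\ge0}\|GC^ny\|^2\le\sum_{n\ge0}\bigl(\|C^ny\|^2-\|C^{n+1}y\|^2\bigr)\le\|y\|^2 .
\]
Since $X^2+Y^2=I$, the formula
\begin{equation}\label{J}
Jk=(Xk,\ GYk,\ GCYk,\ GC^2Yk,\ \dots)
\end{equation}
defines a contraction from $\ka$ into $\ell^2_+(\F)$, and
\[
JSk=(UXk,\ \delta Xk,\ GYk,\ GCYk,\ \dots)=B_{U,\delta}Jk .
\]

Let $Q=(I-J^*J)^{1/2}$. By \eqref{gain} and \eqref{two},
\[
\|QSk\|^2=\|Sk\|^2-\|B_{U,\delta}Jk\|^2=\|k\|^2-\|Jk\|^2=\|Qk\|^2 .
\]
So $QS=WQ$ for a unitary $W$, by \eqref{unit}. The isometry $k\mapsto Jk\oplus Qk$ therefore exhibits $B_{U,\delta}\oplus W$ as an extension of $S$. This extension lifts to $B_{U,\delta}\oplus B_{W,\delta}\cong B_{U\oplus W,\delta}$, and we take $U_0=U\oplus W$.
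\end{proof}

\begin{remark}\label{re1}
Since $B_{U,\delta}\oplus W$ is a Brownian unitary, the extension theorem of Agler and Stankus has been proved along the way. The operators $X$, $Y$ and $C$ come from their argument, as adapted in \cite[Theorem 3.7]{BS}. The difference here is that the embedding is written out by iterating $C$, in the manner of the classical backward shift model of a contraction \cite{SF}. This leaves only a unitary remainder $W$. The idea of lifting $W$ to $B_{W,\delta}$ is taken from \cite{BS}. The analyticity of $B_{U,\delta}$ for isometric $U$ is also in \cite[Lemma 2.1]{Su}, where these operators serve to dilate operators with slowly growing powers.
\end{remark}

\section{DIRICHLET TYPE SPACES AND ANALYTIC $2$-ISOMETRIES}\label{s3}

\subsection{The space $\D(\mu)$ and its Cauchy dual}
Let $\mu$ be a positive $\B(\E)$-valued measure on the unit circle $\mathbb{T}$. Its moments and its Poisson integral are
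\[
\mu_j=\int_{\mathbb{T}}\zeta^j\,d\mu(\zeta),\qquad P[\mu](re^{it})=\sum_{j\in\mathbb{Z}}r^{|j|}e^{-ijt}\mu_j\ \ge0 .
\]
As in \cite{Ol}, $\D(\mu)$ consists of the $\E$-valued analytic functions $f=\sum a_nz^n$ on the unit disk $\mathbb{D}$ for which
\[
\|f\|_\mu^2=\sum_{n\ge0}\|a_n\|^2+\int_{\mathbb{D}}\langle P[\mu]f',f'\rangle\,dA<\infty ,
\]
where $dA$ is normalized area measure. It is complete by Fatou's lemma. For an $\E$-valued polynomial $p=\sum a_nz^n$, put
\[
q(p)=\sum_{n,m}\langle\mu_{n-m}a_n,a_m\rangle .
\]
This quadratic form is nonnegative, being the limit as $r\to1$ of the mean of $\langle P[\mu]p,p\rangle$ over $|z|=r$. Clearly $q(zp)=q(p)$.

The next statement is known \cite{R2,Ol}. We derive it from a single identity.

\begin{proposition}\label{dir}
The polynomials are dense in $\D(\mu)$, and for $p=\sum a_nz^n$,
\begin{equation}\label{gram}
\|p\|_\mu^2=\sum_n\|a_n\|^2+\sum_{n,m}\min(n,m)\langle\mu_{n-m}a_n,a_m\rangle .
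\end{equation}
The operator $M_z$ of multiplication by $z$ is a bounded $2$-isometry on $\D(\mu)$.
\end{proposition}

\begin{proof}
Let $f=\sum a_nz^n$ be analytic on $\mathbb{D}$ and let $f_k=\sum_{n\le k}a_nz^n$. The mean of $\langle P[\mu]f',f'\rangle$ over $|z|=r<1$ equals
\[
\sum_{n,m\ge1}nm\,r^{2\max(n,m)-2}\langle\mu_{n-m}a_n,a_m\rangle=(1-r^2)\sum_{k\ge1}r^{2k-2}q(f_k'),
\]
all series being absolutely convergent. Integrating against $2r\,dr$, we obtain
\begin{equation}\label{partial}
\int_{\mathbb{D}}\langle P[\mu]f',f'\rangle\,dA=\sum_{k\ge1}\frac{q(f_k')}{k(k+1)} .
\end{equation}
Since $\sum_{k\ge j}\frac1{k(k+1)}=\frac1j$, this gives \eqref{gram}. For $f\in\D(\mu)$, applying \eqref{partial} to $f-f_N$ gives
\[
\|f-f_N\|_\mu^2\le\sum_{k>N}\Bigl(\|a_k\|^2+\frac{2q(f_k')}{k(k+1)}\Bigr)+\frac{2q(f_N')}{N+1}.
\]
The sum on the right tends to $0$. The last term has lower limit $0$, because the series \eqref{partial} converges and the harmonic series does not. This proves density.

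By \eqref{gram}, $\|zp\|_\mu^2=\|p\|_\mu^2+q(p)$. Write $p=a_0+zu$, an orthogonal sum in $\D(\mu)$. Then
\[
q(p)\le2q(a_0)+2q(u)\le2\|\mu_0\|\,\|a_0\|^2+2\|zu\|_\mu^2\le2(1+\|\mu_0\|)\|p\|_\mu^2 .
\]
As norm convergence implies pointwise convergence, $M_z$ is bounded on $\D(\mu)$. It is a $2$-isometry because $q(zp)=q(p)$.
\end{proof}

The \emph{Cauchy dual} $\D'$ of $\D(\mu)$ is the space of $\E$-valued power series $\sum b_nz^n$ for which the functional $\sum a_nz^n\mapsto\sum\langle a_n,b_n\rangle$ is bounded on the polynomials in $\D(\mu)$. It carries the norm of this functional. For $g\in\D(\mu)$ and $a\in\E$ we have $\langle az^n,g\rangle_\mu=\langle a,(M_z^{*n}g)(0)\rangle$. By density and the Riesz representation theorem,
\[
\Theta'g=\sum_{n\ge0}(M_z^{*n}g)(0)\,z^n
\]
is a unitary from $\D(\mu)$ onto $\D'$. This is the description of $\D'$ used in \cite{Sh1,BS}. The series converge on $\mathbb{D}$, since $\|M_z^n\|=O(\sqrt n)$. The backward shift $B':\sum b_nz^n\mapsto\sum b_{n+1}z^n$ on $\D'$ evidently satisfies
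\begin{equation}\label{dual}
B'\Theta'=\Theta'M_z^* .
\end{equation}

\subsection{The model}
We now give a short proof of the Richter--Olofsson representation.

\begin{proposition}\label{model}
Every analytic $2$-isometry $S\in\B(\ka)$ is unitarily equivalent to $M_z$ on some $\D(\mu)$.
\end{proposition}

\begin{proof}
Let $\E=\n(S^*)$ and $\m=\ka\ominus\bigvee_{n\ge0}S^n\E$. We first show that $\m=\{0\}$. This subspace is invariant for $S^*$ and is contained in $\E^\perp=\R(S)$. Put $A=S^*|_{\m}$. For $y=Sx\in\m$, \eqref{powers} gives
\begin{equation}\label{hypo}
\|Ay\|^2=\|x+\Delta x\|^2=\langle(I+2\Delta)x,x\rangle+\|\Delta x\|^2=\|Sy\|^2+\|\Delta x\|^2 .
\end{equation}
Since $A^*y=P_{\m}Sy$, we get $\|A^*y\|\le\|Ay\|$, that is, $A$ is hyponormal. As for every hyponormal operator,
\[
\|A^ny\|^2\le\|A^*A^ny\|\,\|A^{n-1}y\|\le\|A^{n+1}y\|\,\|A^{n-1}y\| .
\]
For unit vectors $y$ this yields $\|Ay\|^n\le\|A^ny\|\le(1+n\|\Delta\|)^{1/2}$, so $\|A\|\le1$. Now $\|Ay\|\le\|y\|\le\|Sy\|$, and \eqref{hypo} forces $\Delta x=0$. Thus $x=S^*y\in\m$. We have shown that $\m\subset S\m$, and analyticity gives $\m=\{0\}$.

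By \eqref{unit}, $\Delta^{1/2}S=U\Delta^{1/2}$ for a unitary $U$. Let $F$ be the spectral measure of $U$, and define $\mu$ by $\langle\mu(\cdot)a,b\rangle=\langle F(\cdot)\Delta^{1/2}a,\Delta^{1/2}b\rangle$ for $a,b\in\E$. For $n\ge m$,
\begin{equation}\label{gramS}
\langle S^na,S^mb\rangle=\langle(I+m\Delta)S^{n-m}a,b\rangle=\langle S^{n-m}a,b\rangle+m\langle\mu_{n-m}a,b\rangle ,
\end{equation}
and $\langle S^{n-m}a,b\rangle=0$ if $n>m$. Comparison with \eqref{gram} shows that $\sum a_nz^n\mapsto\sum S^na_n$ is isometric on polynomials. Its domain and range are dense, so it extends to a unitary that intertwines $M_z$ with $S$.
\end{proof}

\begin{remark}\label{re2}
Identity \eqref{hypo} is closely related to the hyponormality of the Cauchy dual operator $S(S^*S)^{-1}$, due to Shimorin \cite{Sh2} and Chavan \cite{Ch}. Studying $S^*$ on $\m$ is also the approach of \cite{III} to the Bergman shift. For the unit point mass at $1$, the agreement of \eqref{gram} and \eqref{partial} amounts to a known identity for the Ces\`aro matrix (see \cite{Rh}). For that measure the full sequence $f_N$ may fail to converge to $f$ \cite[Exercise 7.3.2]{EKMR}, but a subsequence is all that density requires.
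\end{remark}

\section{CHARACTERIZATIONS OF $\mathscr{C}_2$}\label{s4}

We use Arveson's dilation theorem \cite{Ar} in the following form (see \cite[Corollary 7.7]{Pa}). \emph{Let $\mathcal{A}$ be a subalgebra of a unital $C^*$-algebra $\mathcal{C}$, containing the unit, and let $\rho:\mathcal{A}\to\B(\h)$ be a unital completely contractive homomorphism. Then there is a unital $*$-representation $\pi$ of $\mathcal{C}$ on a space $\ka\supset\h$ with $\rho(a)=P_{\h}\pi(a)|_{\h}$ for all $a\in\mathcal{A}$.}

\begin{theorem}[Badea and Suciu]\label{main}
Let $T\in\B(\h)$, where $\h\ne\{0\}$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $T$ lifts to a $2$-isometry;
\item[(ii)] $T$ lifts to an analytic $2$-isometry;
\item[(iii)] for some positive operator-valued measure $\mu$ on $\mathbb{T}$, every matrix $[p_{ij}]$ of scalar polynomials, of any size $n\times n$, satisfies
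\[
\|[p_{ij}(T)]\|_{\B(\h^n)}\le\|[p_{ij}(M_z)]\|_{\B(\D(\mu)^n)};
\]
\item[(iv)] $T$ dilates to a Brownian unitary;
\item[(v)] $T$ dilates to an analytic Brownian unitary;
\item[(vi)] up to unitary equivalence, $T^*$ is the restriction to an invariant subspace of the backward shift $B'$ on the Cauchy dual $\D'$ of some $\D(\mu)$.
\end{itemize}

When they hold, the operators in {\rm(i)}, {\rm(ii)}, {\rm(iv)} and {\rm(v)} can be chosen with a common covariance $\delta$. Any $\delta>0$ that is at least the covariance of some $2$-isometric lifting of $T$ will do. For a suitable $\delta$, the lifting in {\rm(ii)} can at the same time be chosen minimal.
\end{theorem}

\begin{proof}
Proposition \ref{dil}, applied to a lifting of $T$, gives (i) $\Rightarrow$ (v), and (v) $\Rightarrow$ (iv) is trivial. Passing to the minimal part gives (iv) $\Rightarrow$ (i) and (v) $\Rightarrow$ (ii).

By \eqref{dual}, condition (vi) says exactly that $M_z$ on some $\D(\mu)$ is a lifting of $T$. Hence (ii) $\Rightarrow$ (vi) by Proposition \ref{model}. Also (vi) $\Rightarrow$ (iii), because $[p_{ij}(T)]$ is then a compression of $[p_{ij}(M_z)]$.

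If (iii) holds, then $p(M_z)\mapsto p(T)$ is a well defined, unital, completely contractive homomorphism. Arveson's theorem provides a unital $*$-representation $\pi$ of $\B(\D(\mu))$ such that $\pi(M_z)$ is a dilation of $T$. The relation $M_z^{*2}M_z^2-2M_z^*M_z+I=0$ is preserved by $\pi$, so the minimal part of $\pi(M_z)$ is a $2$-isometric lifting of $T$. Thus (iii) $\Rightarrow$ (i), and the six conditions are equivalent.

Now let $S$ be a $2$-isometric lifting of $T$, and let $\delta>0$ satisfy $\delta\ge\cov(S)$. The dilation $B=B_{U_0,\delta}$ from Proposition \ref{dil} has covariance $\delta$ and serves for (iv) and (v). If $S_0$ is its minimal part as a dilation of $T$, then $S_0\oplus B$ has covariance $\delta$ and serves for (i) and (ii).

For the last assertion it suffices to find a minimal analytic $2$-isometric lifting of positive covariance, since we may then apply the preceding paragraph with $\delta$ equal to that covariance. If $\cov(S_0)>0$, take $S_0$. Otherwise $S_0$ is an isometry. Then $B_{S_0,1}$ is an analytic $2$-isometric lifting of $S_0$, and hence of $T$. By \eqref{gain}, $\|B_{S_0,1}h\|^2=2\|h\|^2$ for $h\in\h$, so its minimal part has covariance $1$.
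\end{proof}

\begin{remark}
The common covariance must be positive, even when $T$ is a contraction. A Brownian unitary of covariance zero is unitary, and so is not analytic on a nonzero space.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} \textsc{J. Agler, M. Stankus}, \emph{$m$-isometric transformations of Hilbert space. II}, Integral Equations Operator Theory \textbf{23} (1995), 1--48.

\bibitem{Ar} \textsc{W. B. Arveson}, \emph{Subalgebras of $C^*$-algebras}, Acta Math. \textbf{123} (1969), 141--224.

\bibitem{B} \textsc{C. Badea}, \emph{Operators near completely polynomially dominated ones and similarity problems}, J. Operator Theory \textbf{49} (2003), 3--23.

\bibitem{BMS} \textsc{C. Badea, V. M\"uller, L. Suciu}, \emph{High order isometric liftings and dilations}, Studia Math. \textbf{258} (2021), 87--101.

\bibitem{BS} \textsc{C. Badea, L. Suciu}, \emph{Hilbert space operators with two-isometric dilations}, J. Operator Theory \textbf{86} (2021), 93--123; arXiv:1903.01772.

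\bibitem{Ch} \textsc{S. Chavan}, \emph{On operators Cauchy dual to $2$-hyperexpansive operators}, Proc. Edinb. Math. Soc. \textbf{50} (2007), 637--652.

\bibitem{EKMR} \textsc{O. El-Fallah, K. Kellay, J. Mashreghi, T. Ransford}, \emph{A Primer on the Dirichlet Space}, Cambridge Tracts in Math., vol. 203, Cambridge Univ. Press, Cambridge, 2014.

\bibitem{III} \textsc{K. J. Izuchi, K. H. Izuchi, Y. Izuchi}, \emph{Wandering subspaces and the Beurling type theorem. I}, Arch. Math. (Basel) \textbf{95} (2010), 439--446.

\bibitem{Ol} \textsc{A. Olofsson}, \emph{A von Neumann--Wold decomposition of two-isometries}, Acta Sci. Math. (Szeged) \textbf{70} (2004), 715--726.

\bibitem{Pa} \textsc{V. Paulsen}, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge Univ. Press, Cambridge, 2002.

\bibitem{Rh} \textsc{H. C. Rhaly, Jr.}, \emph{Posinormal operators}, J. Math. Soc. Japan \textbf{46} (1994), 587--605.

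\bibitem{R1} \textsc{S. Richter}, \emph{Invariant subspaces of the Dirichlet shift}, J. Reine Angew. Math. \textbf{386} (1988), 205--220.

\bibitem{R2} \textsc{S. Richter}, \emph{A representation theorem for cyclic analytic two-isometries}, Trans. Amer. Math. Soc. \textbf{328} (1991), 325--349.

\bibitem{Sh1} \textsc{S. Shimorin}, \emph{Wold-type decompositions and wandering subspaces for operators close to isometries}, J. Reine Angew. Math. \textbf{531} (2001), 147--189.

\bibitem{Sh2} \textsc{S. Shimorin}, \emph{Complete Nevanlinna--Pick property of Dirichlet-type spaces}, J. Funct. Anal. \textbf{191} (2002), 276--296.

\bibitem{Su} \textsc{L. Suciu}, \emph{Commutant lifting with two-isometries under growth conditions}, preprint, 2026, arXiv:2612.00240.

\bibitem{SF} \textsc{B. Sz.-Nagy, C. Foias, H. Bercovici, L. K\'erchy}, \emph{Harmonic Analysis of Operators on Hilbert Space}, 2nd ed., Springer, New York, 2010.

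\end{thebibliography}
\end{document}
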